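\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Acal}{\mathcal{A}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}

\title{Hybrid Codes Do Not Suffice: Noncausal Coordination over the Point-to-Point Channel Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An encoder sees an entire i.i.d.\ source sequence and signals over a memoryless channel. Which joint empirical distributions of source, channel input, channel output and reconstruction can be achieved? Cuff and Schieler gave an inner bound based on hybrid codes. We show that this bound is not tight: an explicit code of block length two goes beyond it.

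We then show that no computable formula can replace it. Whether a given distribution is achievable is undecidable, and the coordination region cannot be approximated by any algorithm. The minimum distortion for communicating a channel state known noncausally at the encoder is likewise uncomputable.
\end{abstract}

\section*{Introduction}

A point-to-point communication system produces four sequences: the source $S^n$, the channel input $X^n$, the channel output $Y^n$ and the reconstruction $\hat S^n$. Empirical coordination \cite{cpc} asks which joint types of these sequences a code can enforce. The answer determines the best value of every additive cost on the four sequences.

Cuff and Schieler \cite{cs} posed this question and solved it for causal and strictly causal encoders. For noncausal encoders they derived an inner bound from the hybrid codes of Lim, Minero and Kim \cite{lmk}. Le Treust \cite{lt15} extended the bound to two-sided state information, gave an outer bound, and proved tightness for a perfect channel, for lossless decoding, and for independent source and channel variables. The general case is listed as open in \cite{lt15,lt17}, and we know of no earlier example in which the hybrid bound fails.

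In a hybrid code, different time instants interact only through a codeword that the receiver decodes. A noncausal encoder can also let one instant carry uncoded data belonging to another. We construct channels for which this is necessary. On these channels a good code must link the time instants by permutations, and the coordination requirement can impose equations on those permutations. Bowen, Chapman, Lubotzky and Vidick \cite{al1,al2}, in refuting the Aldous--Lyons conjecture, proved that approximate satisfiability of local conditions on permutations is undecidable. Our converse transfers their theorem to coordination.

A neighboring problem is state communication, where the channel is $P_{Y|XS}$ and the receiver estimates $S^n$. It is solved in the quadratic Gaussian case \cite{scck} and for causal encoders \cite{ckm}. Choudhuri, Kim and Mitra \cite{ckm} single out the general noncausal case as an open problem. Our construction applies to it as well.

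Undecidability is already known for channels with memory \cite{ep}, and Agarwal \cite{ag} used it to exclude finite-letter formulas for Markov channels. Li \cite{li} and K\"uhne and Yashfe \cite{ky} encoded algebraic word problems in network coding and in entropy constraints. Here there is one sender and one receiver, source and channel are memoryless, and a vanishing error is allowed.

\section*{Setup}

Alphabets are finite, logarithms are to base 2, bit strings are added modulo 2, and $[n]=\{1,\dots,n\}$. The source is i.i.d.\ with law $P_S$ and the channel $P_{Y|X}$ is memoryless. A code is a pair of maps $X^n=f(S^n)$, $\hat S^n=g(Y^n)$.

\begin{defn}[\cite{cs}]
A distribution $P_{SXY\hat S}$ is achievable if, for each $\eps>0$, some code makes the empirical distribution of $(S^n,X^n,Y^n,\hat S^n)$ lie within total variation $\eps$ of it with probability greater than $1-\eps$. The achievable distributions form the coordination region $\Ccal$.
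\end{defn}

By concatenating codes and applying the law of large numbers, one sees that $\Ccal$ is convex and is the closure of the set of expected empirical distributions of codes. So for a distortion function $d(s,x,y,\hat s)$,
$$d^*=\min_{P\in\Ccal}\E_P[d]$$
is the infimum over codes of the expected average distortion. In state communication the channel is $P_{Y|XS}$, the distortion depends only on $(s,\hat s)$, and $d^*$ denotes the same infimum.

\begin{defn}
The hybrid region $\Hcal_1$ is the set of marginals $P_{SXY\hat S}$ of distributions
$$P_SP_{U|S}P_{X|US}P_{Y|X}P_{\hat S|UY}\quad\text{with}\quad I(U;S)\le I(U;Y).$$
To obtain $\Hcal_\ell$, form the hybrid region of the $\ell$-fold source and channel, and replace each of its members by the average of its $\ell$ single-letter marginals.
\end{defn}

Theorem 1 of \cite{cs} states that $\Hcal_1\subseteq\Ccal$.

We use two standard tools. The first is Shearer's inequality \cite{sh}. If a random set $Q$ of indices is independent of $((F_i)_i,F')$ and contains each index with probability $p$, then
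\begin{equation}\label{shearer}
H\big((F_i)_{i\in Q}\mid Q,F'\big)\ge p\,H\big((F_i)_i\mid F'\big).
\end{equation}
The second is the collision bound behind privacy amplification \cite{bbcm}. If $h$ is uniform among binary $r\times L$ matrices of rank $r$, then $\Pbb[hx=0]\le2^{-r}$ for $x\ne0$. Hence, for every distribution $p$ and every $x$,
\begin{equation}\label{hash}
\E\, p(\{x':hx'=hx\})\le p(x)+2^{-r}.
\end{equation}

\section*{Results}

We first enlarge the inner bound. The inclusions and the limit below are routine. The new assertion is strictness.

\begin{thm}[Beyond hybrid codes]\label{t1}
For every $\ell$ we have $\Hcal_1\subseteq\Hcal_\ell\subseteq\Ccal$, and $\Ccal$ is the closure of $\bigcup_\ell\Hcal_\ell$. There are a source, a channel and a distribution $P\in\Hcal_2$ such that every representation of $P$ as a marginal of $P_SP_{U|S}P_{X|US}P_{Y|X}P_{\hat S|UY}$ has
$$I(U;S)\ge I(U;Y)+\tfrac34 .$$
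In particular, $\Hcal_1\ne\Ccal$.
\end{thm}

The main result is that the gap cannot be closed. An \emph{instance} consists of the alphabets and the rational source and channel probabilities.

\begin{thm}[Noncausal coordination]\label{t2}
\leavevmode
\begin{enumerate}
\item[(a)] There is no algorithm that takes an instance, a rational distortion function $d$ and a rational $\theta$, and halts exactly when $d^*>\theta$. In particular, no algorithm computes $d^*$ to a requested accuracy.
\item[(b)] There is no algorithm that takes an instance and a rational distribution $P$, and decides whether $P\in\Ccal$.
\end{enumerate}
\end{thm}

By a \emph{finite-letter formula} we mean an algorithm that produces from an instance a finite-dimensional probability simplex, computable continuous functions $\psi_1,\dots,\psi_s$ on it, and a rational linear map. The region it describes is the image of $\{\psi_1\ge0,\dots,\psi_s\ge0\}$. This covers regions given by information inequalities and Markov chains with computable cardinality bounds.

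\begin{cor}
No finite-letter formula describes $\Ccal$ for all instances. For every $\ell$ there is an instance with $\Hcal_\ell\ne\Ccal$.
\end{cor}
\begin{proof}
For such a formula, $d^*>\theta$ holds exactly when $\max\{\E[d]-\theta,-\psi_1,\dots,-\psi_s\}$ has a positive minimum on the simplex. That minimum is computable, contradicting Theorem~\ref{t2}(a). Each $\Hcal_\ell$ has a finite-letter formula, because Carath\'eodory's theorem bounds the alphabet of $U$.
\end{proof}

\begin{thm}[Noncausal state communication]\label{t3}
Theorem~\ref{t2}(a) also holds for state communication, even with a uniform state and $d(s,\hat s)\in\{0,1\}$.
\end{thm}

Theorems~\ref{t2} and~\ref{t3} use the following result. A \emph{subgroup test} consists of a finite subset $\Kcal$ of a finitely generated free group and a family $\Acal$ of subsets of $\Kcal$. Given an action $\tau$ of the group on a finite set, a point $v$ passes if $\{w\in\Kcal:\tau_wv=v\}\in\Acal$. The value of the test is the supremum, over finite actions, of the fraction of points that pass.

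\begin{thm}[{\cite[Sec.~7]{al1} with \cite[Thm.~1.1]{al2}}]\label{al}
There is an algorithm that maps each Turing machine to a subgroup test whose value is $1$ if the machine halts and is less than $1$ otherwise.
\end{thm}

In \cite{al1} a test draws one of finitely many such conditions at random, and the supremum is called the sofic value. Imposing all the conditions of positive probability at once does not affect whether the value is $1$.

\section*{Example}

We prove Theorem~\ref{t1}. Independent copies give $\Hcal_1\subseteq\Hcal_\ell$, and the bound of \cite{cs} applied to blocks gives $\Hcal_\ell\subseteq\Ccal$. Taking $U$ constant shows that $\Hcal_\ell$ contains the expected empirical distribution of every code of length $\ell$, so the union is dense in $\Ccal$.

For the example, let $S=(W,R)$ be uniform, where $W$ has 16 bits and $R$ is a table of 24 entries of 16 bits each. The input is $X=(Z,K,\tilde R)$, where $Z$ has 16 bits and $K,\tilde R$ are tables of the same shape as $R$. With probability $1/4$ the output is an erasure. Otherwise
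$$Y=\big(h,\ hK,\ T,\ Z+\tilde R(T)\big),$$
where $h$ is a uniform $4\times384$ matrix of rank 4 and $T$ is independent and uniform on $[24]$. Consider the code of length two given by
$$X_1=(W_2,R_2,R_1),\quad X_2=(W_1,R_1,R_2),\quad \hat S_1=Y_2,\quad \hat S_2=Y_1.$$
Both positions have the same law $P\in\Hcal_2$. Under $P$ we have $\tilde R=R$. Given that $Y$ is erased, $\hat S$ is an erasure with probability $1/4$, and otherwise it equals
\begin{equation}\label{ex}
\big(h',\ h'R,\ T',\ W+K(T')\big)
\end{equation}
for a fresh pair $(h',T')$.

Suppose that $U$ represents $P$. Generate $\hat S'$ from $U$ by the kernel $P_{\hat S|U,Y=\text{erasure}}$. Erasure is independent of $(U,S,X)$, so $(S,X,\hat S')$ has the law just described. Put
$$\rho=I(U;R),\qquad p=\Pbb\big[P_{K|U}(K|U)>1/16\big].$$
By \eqref{ex}, $\rho\ge\frac34\cdot4=3$. With probability at least $p-1/4$, we have $P_{K|U}(K|U)>1/16$ and $\hat S'$ is not erased. On that event $(U,\hat S')$ confines $W$ to fewer than 16 values. Thus $I(U;W)=I(U,\hat S';W)\ge12(p-1/4)-1$. Since $W$ and $R$ are independent,
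$$I(U;S)\ge\rho+\max\{0,12p-4\}.$$

In the other direction, \eqref{hash} and Jensen's inequality give $H(hK|U,h)\ge3(1-p)$. By \eqref{shearer},
$$H\big(R(T)\mid U,h,hK,Z,T\big)\ge\frac{H(R\mid U,h,hK,Z)}{24}\ge16-\frac{\rho+20}{24}.$$
The pair $(hK,Z+R(T))$ has 20 bits, so $I(U;Y)\le\frac34\big(1+3p+\frac{\rho+20}{24}\big)$. Using $\rho\ge3$,
$$I(U;S)-I(U;Y)\ge\tfrac32-\tfrac94p+\max\{0,12p-4\}\ge\tfrac34 .$$
This proves Theorem~\ref{t1}. The hash can carry digital information only if $K$ is nearly decoded, and then \eqref{ex} reveals more about $W$ than the hash can pay for.

\section*{Achievability}

We now use many copies of the example in parallel. First we put subgroup tests in a convenient form.

A \emph{triangle system} is a finite set of letters and a finite list of clauses. A clause is a set of equations $ab=c$ between letters. An assignment gives each letter $a$ a derangement $\pi_a$ (a permutation with no fixed point) of a common finite set. A point $v$ is satisfied if, for some clause, $\pi_a\pi_bv=\pi_cv$ holds for every equation $ab=c$ in that clause. The value of the system is the supremum of the fraction of satisfied points.

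\begin{lem}\label{tri}
From a subgroup test one can compute a triangle system that has value $1$ if and only if the test does.
\end{lem}
\begin{proof}
Enlarge $\Kcal$ to contain the identity $1$, the generators, and all suffixes of its reduced words, and let $\Acal$ ignore the new elements. Introduce letters $[w],[w]',[w]''$ for $w\in\Kcal$, and write $z=[1]$. For each $Q\in\Acal$ form the clause
\begin{align*}
z[w]&=[w]' &&(w\in\Kcal), & [g][w]&=[gw]' &&(g\text{ a generator};\ w,gw\in\Kcal),\\
z[w]&=[1]' &&(w\in Q), & [w]''z&=[w] &&(w\in\Kcal\setminus Q).
\end{align*}

Given an action $\tau$ on $V$, work on $V\times\mathbb Z_3$. Let $[w]$ and $[w]'$ send $(v,i)$ to $(\tau_wv,i+1)$ and $(\tau_wv,i+2)$, respectively. Let $[w]''$ send it to $(\tau_wv,i)$ if $\tau_wv\ne v$, and to $(v,i+1)$ otherwise. These are derangements, and $(v,i)$ is satisfied whenever $v$ passes.

Conversely, suppose an assignment satisfies all but a fraction $\delta$ of the points, and identify letters with their permutations. Define an action by $\tau_g=z^{-1}[g]$. The first line of the clause gives $[gw]=\tau_g[w]$ at every satisfied point. By induction on word length, $[w]v=\tau_wzv$ for every satisfied $v$ and every $w\in\Kcal$. Let $v$ satisfy the clause of $Q$. For $w\in Q$ we have $z[w]v=zzv$, so $\tau_w$ fixes $zv$. For $w\notin Q$ we have $\tau_wzv=[w]''zv\ne zv$. Thus $zv$ passes, and the test has value at least $1-\delta$.
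\end{proof}

\emph{The test channel.} Fix a triangle system. It has one \emph{wire} for each row of the following table, for all letters $a,b$.
$$\begin{array}{c|c|c}
\text{wire }e&\text{goal }G^e&\text{message }M^e\\\hline
(a,0)&(W^1,W^2)&(Z^{a,1},Z^{a,2})\\
(a,1)&W^1&Z^{a,1}\\
(a,2)&W^2&Z^{a,2}\\
(a,b)&(W^1,Z^{a,2})&(Z^{b,1},Z^{ab})
\end{array}$$
Number the wires $e=1,\dots,m$. For an integer $k\ge m$, put
$$r_e=ek^2,\qquad D=k^4,\qquad L=2D^2 .$$
A \emph{key} is a table of $D$ entries of $2D$ bits each, so it has $L$ bits.
\begin{itemize}
\item The source symbol is uniform. It consists of two $D$-bit \emph{tokens} $W^1,W^2$ and a key $R^e$ for each wire.
\item The input symbol consists of the $D$-bit registers $Z^{a,1},Z^{a,2},Z^{ab}$ and a key $K^e$ for each wire. Goals and messages are read from the table and padded with zeros to $2D$ bits.
\item The output is an erasure with probability $1/k$. Otherwise it lists, for each wire,
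$$\big(h^e,\quad \Phi^e=h^eK^e,\quad T^e,\quad C^e=M^e+R^e(T^e)\big).$$
Here $h^e$ is a uniform $r_e\times L$ matrix of rank $r_e$, $T^e$ is uniform on $[D]$, and all these choices are independent.
\item The reconstruction is a list $(\hat h^e,\hat\Phi^e,\hat T^e,\hat C^e)_e$ of the same format, with $\hat h^e$ of rank $r_e$.
\end{itemize}
This channel depends on the source through $R^e$. We remove that dependence at the end.

A triple $(S,X,\hat S)$ is a \emph{success} if
\begin{align}
&\hat\Phi^e=\hat h^eR^e\quad\text{and}\quad\hat C^e=G^e+K^e(\hat T^e)\quad\text{for every wire $e$, and}\label{s1}\\
&\text{some clause has $Z^{ab}=Z^{c,2}$ for each of its equations $ab=c$.}\label{s2}
\end{align}
An \emph{error} is a position that is erased and is not a success. The \emph{error rate} is the expected fraction of such positions.

\begin{prop}\label{ach}
If the system has value $1$, some code has error rate at most $\theta_k=(2m+1)/k^2$.
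\end{prop}
\begin{proof}
Take derangements $\pi_a$ of $[n]$ that satisfy all but $n/k$ points. Set $\alpha_e=\pi_a$ for the wires $(a,0),(a,1),(a,2)$, and $\alpha_e=\pi_b$ for the wire $(a,b)$. At position $v$ send
$$Z^{a,t}_v=W^t_{\pi_av},\qquad Z^{ab}_v=W^2_{\pi_a\pi_bv},\qquad K^e_v=R^e_{\alpha_e^{-1}v}.$$
Then $M^e_v=G^e_{\alpha_ev}$, and \eqref{s2} holds at satisfied points. For position $v$, the decoder copies $(h^e,\Phi^e)$ from position $\alpha_ev$ and $(T^e,C^e)$ from position $\alpha_e^{-1}v$. This gives \eqref{s1} unless one of at most $2m$ positions, all different from $v$, is erased. The error rate is therefore at most $\frac1k(\frac{2m}k+\frac1k)$.
\end{proof}

\section*{Converse}

We show that every good code yields a good assignment. The decoder is allowed a short hint $\Gamma$, which lets one argument serve both Theorem~\ref{t2} and Theorem~\ref{t3}. Constants in $O(\cdot)$ depend only on the triangle system, and never on $k$, $n$ or the code.

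\begin{prop}\label{conv}
Let $S^n$ be the source of the test channel. Let $(S^n,X^n,\Gamma)$ be independent of the channel's random choices, with $I(\Gamma;S^n,X^n)\le2n$, and let $\hat S^n$ be a function of $(Y^n,\Gamma)$. If the error rate is at most $(2m+3)/k^2$, then the system has value at least $1-O(k^{-1/2})$.
\end{prop}

The hashes have barely enough rate to meet the first requirement in \eqref{s1}. This will force almost every input key to depend on a single source key, which defines the permutations. The second requirement then forces the tokens to travel along them.

\medskip
\emph{Conventions.} A \emph{port} is a pair $j=(v,e)$ in $\Omega=[n]\times[m]$. Put $r_j=r_e$ and $r(B)=\sum_{j\in B}r_j$. We generate $h_j,T_j,\Phi_j,C_j$ at all ports, including erased ones. A symbol without an index denotes the whole family. For a random set $B$, the variable $R_B$ consists of $B$ and $(R_j)_{j\in B}$, and similarly for other families. Let $A$ be the set of erased ports. Then $Y^n$ is a function of $(h,T,A,\Phi,C_{A^c})$.

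Let $\omega=(S^n,X^n,h)$, and let $\xi$ be auxiliary randomness independent of everything else. A random set is \emph{admissible} if it is a function of $(\omega,\xi,A)$. It is \emph{blind} if it is a function of $(\omega,\xi)$. We use the following observations repeatedly.
\begin{itemize}
\item A random set of ports has entropy $O(n)$. So a bounded number of such sets can be inserted in or deleted from an information quantity at a cost of $O(n)$. For $\Phi$ the cost is $O(k^2n)$.
\item We have $I(\Gamma;\omega,\xi,A,T)\le2n$. So deleting $\Gamma$ from a conditioning costs at most $2n$ when the other variables are functions of $(\omega,\xi,A,T)$.
\item Source keys and tokens are uniform and independent of $h$. So for any random set $B$ of ports and any random set $Q$ of token indices,
\begin{equation}\label{unif}
H(R_B|h,R_{B^c})\ge L\,\E|B|-O(n),\qquad H(W_Q|h,R,W_{Q^c})\ge D\,\E|Q|-O(n).
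\end{equation}
\end{itemize}

\medskip
\emph{Step 1: A ciphertext is useless without its key.}

\begin{lem}\label{cipher}
Let $B$ be admissible and $\Theta=(h,A,B,G,M,\Phi)$. Then $I(C_{B^c};R_B,\Theta,T)=O(n)$.
\end{lem}
\begin{proof}
We have $H(\Theta|h)=O(Dn)$, so \eqref{unif} gives $H(R_{B^c}|R_B,\Theta)\ge L\,\E|B^c|-O(Dn)$. The family $T$ is independent of $(R,\Theta)$ and selects each table entry with probability $1/D$. Since $\Theta$ contains $M$, \eqref{shearer} gives
$$H(C_{B^c}|R_B,\Theta,T)=H\big((R_j(T_j))_{j\notin B}\mid R_B,\Theta,T\big)\ge2D\,\E|B^c|-O(n).$$
Finally, $H(C_{B^c})\le2D\,\E|B^c|+O(n)$.
\end{proof}

\emph{Step 2: Accounting for the hashes.} Order the ports. For a fixed set $\beta\subseteq\Omega$, let $f_j(\beta)=1$ if the realized value of $K_j$ has conditional probability greater than $2^{-r_j}$ given $(R_\beta,h_{<j},\Phi_{<j})$. Otherwise let $f_j(\beta)=0$. Thus $\omega$ determines a Boolean function $f_j$ on the subsets of $\Omega$. For random $B$, we write $f_j(B)$ for this function evaluated at $B$.

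\begin{lem}\label{count}
If $B$ is blind, then $\E\sum_jr_jf_j(B)\ge\E\,r(B)-O(kn)$.
\end{lem}
\begin{proof}
At an erased position without error, \eqref{s1} confines $R_j$ to a known set of size $2^{L-r_j}$. The expected number of errors is $O(n/k^2)$, and $B$ is independent of $A$. Hence
$$H(R_{B\cap A}|Y^n,\Gamma)\le\tfrac1k\E\big[L|B|-r(B)\big]+O(n).$$
Delete $\Gamma$ and replace $Y^n$ by $(h,T,A,\Phi,C_{A^c})$. Then delete $C_{A^c}$ by Lemma~\ref{cipher} applied to the set $A$, and delete $T$ by independence. The total cost is $O(n)$. Applying \eqref{shearer} to $A$ now gives
$$H(R_B|h,\Phi,B)\le\E\big[L|B|-r(B)\big]+O(kn).$$
By \eqref{unif}, $I(R_B;\Phi|h,B)\ge\E\,r(B)-O(kn)$. As $\Phi$ has $r(\Omega)$ bits,
\begin{equation}\label{up}
H(\Phi|h,R_B)\le r(\Omega)-\E\,r(B)+O(kn).
\end{equation}

We next bound this entropy from below. For fixed $\beta$, let $p_\beta$ be the conditional probability of the realized $\Phi$ given $(h,R_\beta)$. The matrices are independent of one another and of $(S^n,X^n)$. Therefore $p_\beta=\prod_jq_j$, where $q_j$ is the mass of $\{x:h_jx=h_jK_j\}$ under the law of $K_j$ given $(R_\beta,h_{<j},\Phi_{<j})$.

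The variables $(S^n,X^n,h_{<j})$ determine $f_j(\beta)$. If $f_j(\beta)=0$, then by \eqref{hash} the conditional mean of $q_j$ given these variables is at most $2^{1-r_j}$. Always $q_j\le1$. By iterated conditioning,
$$\Lambda_\beta=p_\beta\,2^{\sum_j(r_j-1)(1-f_j(\beta))}$$
has mean at most 1. Jensen's inequality gives $\E\log\Lambda_B\le\log\sum_\beta\E\Lambda_\beta\le mn$.

Let $p'$ be the conditional probability of the realized $\Phi$ given $(h,R_B)$, which includes knowledge of $B$. Put $u_\beta=\Pbb[B=\beta\mid h,R_\beta]$. Then $p_B\ge u_Bp'$ and $\E[1/u_B]\le2^{mn}$, so $-\E\log p_B\le H(\Phi|h,R_B)+mn$. Altogether,
$$\E\sum_jr_j(1-f_j(B))\le H(\Phi|h,R_B)+3mn .$$
Combine this with \eqref{up}.
\end{proof}

\emph{Step 3: Consequences of knowing an input key.} Write $B\to J$ if $H(K_J|h,R_B)=O(k^2n)$. This relation is preserved by enlarging $B$, by shrinking $J$, and by taking a bounded union of sets $J$. We apply it only a bounded number of times, so the constants stay bounded.

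\begin{lem}\label{rules}
The following hold for admissible sets.
\begin{enumerate}
\item[(a)] If $f_j(B)=1$ for all $j\in J$, then $B\to J$.
\item[(b)] If $B\to J$ and $B'\to J$, then $B\cap B'\to J$.
\item[(c)] If $B\to J$, then $H(G_{J\cap A}|h,R,M_{B\setminus A})=O(k^2n)$.
\item[(d)] If $A\to J$, then $\E|J\cap A|=O(n/k^2)$. If $\emptyset\to J$ and $J$ is blind, then $\E|J|=O(n/k)$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Given $(h,R_B,\Phi,J)$, each $K_j$ with $j\in J$ lies in a known list of fewer than $2^{r_j}$ values.

(b) Put $F=(h,B,B',R_{B\cap B'})$. Then
$$H(K_J|F)\le H(K_J|F,R_B)+H(K_J|F,R_{B'})+I(R_B;R_{B'}|F).$$
The last term is $O(n)$, by \eqref{unif} applied to $B\setminus B'$.

(c) At an erased position without error, \eqref{s1} gives $G_j=\hat C_j+K_j(\hat T_j)$. So
$$H(G_{J\cap A}|K_J,Y^n,\Gamma)=O(n+Dn/k^2)=O(k^2n).$$
Delete $\Gamma$, and use $B\to J$ to replace $K_J$ by $(h,R_B)$. The ciphertexts on $B\setminus A$ can be computed from $(R_B,M_{B\setminus A},T)$. Therefore
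$$H(G_{J\cap A}\mid h,T,A,\Phi,R_B,M_{B\setminus A},C_{B^c})=O(k^2n).$$
Delete $C_{B^c}$ by Lemma~\ref{cipher}, then $T$ by independence, and then $\Phi$ and $A$. Replace $R_B$ by $R$.

(d) Apply (c) with $B=A$ to get $H(G_{J\cap A}|h,R)=O(k^2n)$. Every goal contains a token from its own position, so $G_{J\cap A}$ contains at least $|J\cap A|/m$ distinct tokens. By \eqref{unif}, $D\,\E|J\cap A|=O(k^2n)$. For blind $J$ we have $\E|J|=k\,\E|J\cap A|$.
\end{proof}

\emph{Step 4: Each input key selects one source key.} The next lemma is a variant of the Friedgut--Kalai--Naor theorem \cite{fkn}, used as in Kalai's proof of a stable Arrow theorem \cite{kalai}. We include a proof of the weak form that we need. A \emph{random partition} $(B_1,B_2,B_3)$ places each element of $\Omega$ in one of three parts, independently and uniformly.

\begin{lem}\label{dict}
Let $f$ map subsets of $\Omega$ to $\{0,1\}$, and let $\eps=\E(f(B_1)+f(B_2)+f(B_3)-1)^2$. Then some $i\in\Omega$ has $\Pbb[i\in B_1,\ f(B_1)=0]=O(\sqrt\eps)$, with an absolute constant.
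\end{lem}
\begin{proof}
We may assume that $\eps$ is small. Let $x_i(B)=(3\cdot\mathbf 1\{i\in B\}-1)/\sqrt2$. The first four moments of $x_i(B_1)$ are $0,1,1/\sqrt2,3/2$, and $\E\,x_i(B_1)x_i(B_2)=-1/2$. Expand $f=\sum_Qc_Q\prod_{i\in Q}x_i$ and put $\mu=c_\emptyset$. Then
$$\eps=(3\mu-1)^2+\sum_{Q\ne\emptyset}\big(3+6(-\tfrac12)^{|Q|}\big)c_Q^2 .$$
The weight is $0$ for $|Q|=1$ and at least $9/4$ for $|Q|\ge2$. So $\mu=1/3+O(\sqrt\eps)$, and $\lambda=\sum_ic_{\{i\}}x_i$ is within $\sqrt\eps$ of $f-\mu$ in $L^2$. Also $\E\lambda^4\le3(\E\lambda^2)^2\le3$. By Cauchy--Schwarz,
$$\tfrac1{\sqrt2}\sum_ic_{\{i\}}^3=\E\lambda^3=\E(f-\mu)^3+O(\sqrt\eps)=\tfrac2{27}+O(\sqrt\eps).$$
Since $\sum_ic_{\{i\}}^2\le\mu(1-\mu)=2/9+O(\sqrt\eps)$, some $i$ has $c_{\{i\}}\ge\sqrt2/3-O(\sqrt\eps)$. But $\sqrt2\,c_{\{i\}}=3\,\Pbb[i\in B_1,f(B_1)=1]-\mu$, so this probability is at least $1/3-O(\sqrt\eps)$.
\end{proof}

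Draw a random partition from $\xi$, and let $\eps_j(\omega)$ be the quantity $\eps$ for $f_j$. The set $J=\{j:f_j(B_1)=f_j(B_2)=1\}$ is blind. By Lemma~\ref{rules}(a), (b) and (d), $\E|J|=O(n/k)$. Expanding the square and using Lemma~\ref{count},
$$\sum_jr_j\E\eps_j=r(\Omega)-3\,\E\sum_jr_jf_j(B_1)+6\,\E\,r(J)=O(kn).$$
Hence $\sum_j\E\eps_j=O(n/k)$. Lemma~\ref{dict} and Cauchy--Schwarz give a map $\sigma:\Omega\to\Omega$, determined by $\omega$, such that
\begin{equation}\label{delta}
\delta_j=\Pbb[\sigma(j)\in B_1,\ f_j(B_1)=0\mid\omega]\qquad\text{satisfies}\qquad\sum_j\E\delta_j=O(n/\sqrt k).
\end{equation}

We must pass from random partitions to sets that depend on $\omega$. The device resembles the sampling argument for submodular functions in \cite{fmv}.

\begin{lem}\label{anyset}
For each admissible $B$ there is an admissible $J(B)\subseteq\sigma^{-1}(B)$, blind if $B$ is blind, such that $B\to J(B)$ and
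$$\E\big|\sigma^{-1}(B)\setminus J(B)\big|=O(n/k^{1/2}),\qquad\E\big|A\cap\sigma^{-1}(B)\setminus J(B)\big|=O(n/k^{3/2}).$$
\end{lem}
\begin{proof}
Take a fresh random partition. With indices modulo 3, put
$$B_s'=(B_s\cap B)\cup(B_{s+1}\setminus B),\qquad J_s=\{j:\sigma(j)\in B_s\cap B,\ f_j(B_s)=f_j(B_s')=1\}.$$
Since $B_s\cap B_s'=B_s\cap B$, Lemma~\ref{rules}(a) and (b) give $B\to J_s$. Let $J(B)=J_1\cup J_2\cup J_3$. Given $(\omega,A,B)$, each of $B_s$ and $B'_s$ has the law of $B_1$. So a port $j\in\sigma^{-1}(B)$ is omitted with conditional probability at most $6\delta_j$. Sum over $j\in\Omega$ or over $j\in A$, using \eqref{delta} and the independence of $A$ and $\omega$.
\end{proof}

\emph{Step 5: The wires are permutations.} Call a random count \emph{negligible} if its mean is $O(n/\sqrt k)$. Write $F\preceq F'$ if $H(F|F',h,R)=O(Dn/\sqrt k)$. A bounded number of such relations can be chained or combined. For $V\subseteq[n]$, the symbol $M^e_V$ means $M_{V\times\{e\}}$, and similarly for goals, tokens and registers.

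\begin{lem}\label{wire}
There are permutations $\alpha_e$ of $[n]$, determined by $\omega$ and with negligibly many fixed points, such that $G^e_{\alpha_eV}\preceq M^e_V$ for every blind $V\subseteq[n]$.
\end{lem}
\begin{proof}
Let $B=\{i:r(\sigma^{-1}(i))<r_i\}$. By Lemma~\ref{rules}(a), (b) and (d), negligibly many $j\in J(B^c)$ have $f_j(B)=1$. By Lemma~\ref{anyset}, the same is true of $j\in\sigma^{-1}(B^c)$. Lemma~\ref{count} therefore gives
$$\E\big[r(B)-r(\sigma^{-1}B)\big]=O(k^{3/2}n).$$
The numbers $r_i-r(\sigma^{-1}(i))$ are multiples of $k^2$ with sum zero, and we have just bounded the sum of their positive parts. So the number $u$ of ports $i$ with $r(\sigma^{-1}(i))\ne r_i$ is negligible.

The image of $\sigma$ omits at most $u$ ports, so at most $2u$ ports share their image with another port. Among the remaining ports, all but $u$ satisfy $r_{\sigma(j)}=r_j$. As the rates $r_e$ are distinct, $j$ and $\sigma(j)$ then belong to the same wire. Hence there are permutations $\alpha_e$ with $\sigma(v,e)=(\alpha_e^{-1}v,e)$ for all but $3u$ ports.

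Lemma~\ref{anyset} with $B=A$ and Lemma~\ref{rules}(d) give $\E|A\cap\sigma^{-1}(A)|=O(n/k^{3/2})$. This set contains every erased fixed point of $\sigma$, and $A$ is independent of $\sigma$. So $\sigma$, and hence each $\alpha_e$, has negligibly many fixed points.

Finally, let $J=J(V\times\{e\})\cap(\alpha_eV\times\{e\})$, which is blind. Lemma~\ref{rules}(c) and \eqref{shearer} give
$$\tfrac1kH(G_J|h,R,M^e_V,J)\le H(G_{J\cap A}|h,R,M^e_V,J,A)=O(k^2n).$$
Thus $G_J\preceq M^e_V$. The set $J$ omits negligibly many ports of $\alpha_eV\times\{e\}$, and each omitted goal has $2D$ bits.
\end{proof}

\emph{Step 6: The permutations satisfy the system.} We need a comparison principle. Let $\omega$ determine permutations $\alpha,\alpha'$ and a set $V_0$, and let $V$ be a uniformly random subset of $V_0$. Then
\begin{equation}\label{cmp}
W^t_{\alpha V}\preceq\big(W^t_{\alpha'V},W^{3-t}_{[n]}\big)\quad\Longrightarrow\quad\alpha v\ne\alpha'v\text{ for negligibly many }v\in V_0 .
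\end{equation}
Indeed, $|\alpha V\setminus\alpha'V|$ is negligible by \eqref{unif}. If $v\in V_0$ and $\alpha v\ne\alpha'v$, then $\alpha v$ lies in this set with conditional probability at least $1/4$.

For $t\in\{1,2\}$ and blind $V$, Lemma~\ref{wire} gives $W^t_{\alpha_{(a,t)}V}\preceq Z^{a,t}_V$. Given $(h,R)$, the left side has entropy at least $D\,\E|V|-O(n)$, and the right side has entropy at most $D\,\E|V|+O(n)$. So the reverse relation holds as well. Put $\pi_a=\alpha_{(a,0)}$. The wire $(a,0)$ gives
$$\big(W^1_{\pi_aV},W^2_{\pi_aV}\big)\preceq\big(Z^{a,1}_V,Z^{a,2}_V\big)\preceq\big(W^1_{\alpha_{(a,1)}V},W^2_{\alpha_{(a,2)}V}\big).$$
By \eqref{cmp}, $\alpha_{(a,t)}$ and $\pi_a$ differ at negligibly many points. Hence, for every blind $V$,
\begin{equation}\label{reg}
Z^{a,t}_V\preceq W^t_{\pi_aV}\preceq Z^{a,t}_V .
\end{equation}

Fix letters $a,b,c$. Let $\alpha=\alpha_{(a,b)}$ and $V_0=\{v:Z^{ab}_v=Z^{c,2}_v\}$. For blind $V\subseteq V_0$, Lemma~\ref{wire} and \eqref{reg} give
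$$\big(W^1_{\alpha V},W^2_{\pi_a\alpha V}\big)\preceq\big(W^1_{\alpha V},Z^{a,2}_{\alpha V}\big)\preceq\big(Z^{b,1}_V,Z^{c,2}_V\big)\preceq\big(W^1_{\pi_bV},W^2_{\pi_cV}\big).$$
By \eqref{cmp}, all but negligibly many $v\in V_0$ have $\alpha v=\pi_bv$ and $\pi_a\alpha v=\pi_cv$. At these points $\pi_a\pi_bv=\pi_cv$.

Erasures are independent of $X^n$, so \eqref{s2} fails at $O(n/k)$ positions on average. Thus for some value of $\omega$, the permutations $\pi_a$ have $O(n/\sqrt k)$ fixed points and leave $O(n/\sqrt k)$ points unsatisfied. Let them act on two copies of $[n]$, and wherever $\pi_a$ fixes a point, let it exchange the two copies of that point. This produces derangements and spoils only $O(n/\sqrt k)$ further points. Proposition~\ref{conv} is proved.

\begin{proof}[Proof of Theorem~\ref{t2}(a)]
Given a Turing machine, form a triangle system by Theorem~\ref{al} and Lemma~\ref{tri}. For each $k\ge m$, modify the test channel by appending keys $\tilde R=(\tilde R^e)_e$ to the input and using them in place of $R$ to compute the output. The channel now has the form $P_{Y|X}$. Set
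$$d=\mathbf 1\{\text{error}\}+mL\cdot\mathbf 1\{\tilde R\ne R\}.$$
If the machine halts, Proposition~\ref{ach} with $\tilde R=R$ gives $d^*\le\theta_k$ for every $k$.

Conversely, suppose $d^*\le\theta_k$. Some code then has distortion at most $(2m+2)/k^2\le1$. The hint $\Gamma=(\tilde R_v+R_v)_{v\in[n]}$ has entropy at most $n+mL\,\E|\{v:\tilde R_v\ne R_v\}|\le2n$. The actual output is a function of $\Gamma$ and the output of the test channel. By Proposition~\ref{conv}, the system has value at least $1-O(k^{-1/2})$.

Hence the machine runs forever if and only if $d^*>\theta_k$ for some $k$. An algorithm as in (a), run on all $k$ in parallel, would recognize the machines that do not halt. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}(b)]
We use the standard reduction from optimization to membership \cite{gls}. In the instances above, $P_S$ is uniform and the channel has positive capacity. Let $\Pi\supseteq\Ccal$ be the rational polytope of distributions $P_SP_{X|S}P_{Y|X}P_{\hat S|SXY}$. Let $P_0\in\Pi$ make $X$ uniform and independent of $S$, and $\hat S$ uniform and independent of the rest. It lies in the relative interior of $\Pi$.

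Any $P\in\Pi$ is represented by $U=(X,(\hat S_y)_y)$ and $\hat S=\hat S_Y$. Here the $\hat S_y$ are drawn independently from $P(\cdot|S,X,y)$, or uniformly when this is undefined. As $P\to P_0$ we have $I(U;S)\to0$, while $I(U;Y)=I(X;Y)$ has a positive limit. So $\Ccal$ contains a neighborhood of $P_0$ in $\Pi$.

Suppose membership were decidable. By testing vertices we could find a rational $\gamma>0$ with $P_0+\gamma(\Pi-\Pi)\subseteq\Ccal$. Let $P$ be optimal and let $\eps\in(0,1)$ be rational. By convexity,
$$(1-\eps)P+\eps P_0+\eps\gamma(\Pi-\Pi)\subseteq\Ccal,$$
and every point of this set has distortion at most $d^*+\eps\max d$. If $\Pi$ has $\nu$ vertices and $q\ge\nu/(\eps\gamma)$ is an integer, the set contains a convex combination of vertices whose weights are multiples of $1/q$. Minimizing over those combinations that lie in $\Ccal$ would compute $d^*$ to within $\eps\max d$. This contradicts the proof of (a).
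\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
The distortion can no longer look at $X$ or $Y$, so the channel will issue a receipt for each erased input. Let $N$ be the number of bits in an input of the test channel. Append to the state a uniform table with $N$ rows. Row $t$ holds an $N$-bit string $\mathrm{pad}(t)$ and an $N'$-bit string $\mathrm{tag}(t,c)$ for each $c\in\{0,1\}^N$. We choose $N'$ below. In place of an erasure, the new channel outputs the receipt
$$\big(t,\ c=X+\mathrm{pad}(t),\ \mathrm{tag}(t,c)\big),\qquad t\text{ uniform on }[N].$$
The decoder produces $\hat S$, a pair $(\hat t,\hat c)$, and a guess of $\mathrm{tag}(\hat t,\hat c)$. The distortion is 0 if the guess is right and $(S,\hat c+\mathrm{pad}(\hat t),\hat S)$ is a success. Otherwise it is 1. Put $\theta'_k=1-1/k+\theta_k$. If the system has value 1, then Proposition~\ref{ach}, with receipts copied to the reconstruction, gives $d^*\le\theta'_k$.

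Conversely, suppose $d^*\le\theta'_k$, and take a code with distortion at most $\theta'_k+1/k^2$. Generate a receipt at every position, and let $\Gamma$ list them all. Given $(S^n,X^n)$, the entropy of the new tables is within $H(X^n)\le Nn$ of its maximum. By \eqref{shearer}, the entropy of the selected rows is within $n$ of its maximum. For fixed $X$, the map from a row to $(c,\mathrm{tag}(t,c))$ sends the uniform law to the uniform law. Data processing for relative entropy then gives $I(\Gamma;S^n,X^n)\le n$.

Call a position \emph{forged} if its guess is right although the channel did not output that tag. Let $F$ list the outputs of the test channel, all pairs $(t,c)$ and $(\hat t,\hat c)$, and the forged positions. Then $H(F)\le\kappa n$ for a computable integer $\kappa$ that does not depend on $N'$. Given $F$, the tags other than the forged ones determine everything the decoder sees, and hence determine the forged tags. Counting the entropy of all tags shows that the expected number of forged positions is at most $\kappa n/N'$. Take $N'=\kappa k^2$.

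An unforged position with zero distortion is erased and is a success for the true input. The expected fraction of such positions is at least $1/k-(2m+3)/k^2$. So the error rate is at most $(2m+3)/k^2$, and Proposition~\ref{conv} applies. As before, the machine runs forever if and only if $d^*>\theta'_k$ for some $k$.
\end{proof}

\section*{Summary}

With a causal encoder, the point-to-point coordination region has a single-letter description \cite{cs}. With a noncausal encoder, hybrid codes on pairs of symbols can already beat hybrid codes on single symbols, no fixed number of symbols suffices for all instances, and achievability is undecidable. Noncausal state communication has no computable solution either.

The alphabets in our reduction grow with the Turing machine and with $k$. The results therefore leave room for formulas for particular small alphabets, and for general descriptions whose auxiliary variables have no computable cardinality bound.

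\begin{thebibliography}{99}
\bibitem{cpc} P. Cuff, H. Permuter, and T. Cover, ``Coordination capacity,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, no. 9, 2010.
\bibitem{cs} P. Cuff and C. Schieler, ``Hybrid codes needed for coordination over the point-to-point channel,'' in \emph{Proc. 49th Allerton Conf.}, 2011. arXiv:1110.0425.
\bibitem{lmk} S. H. Lim, P. Minero, and Y.-H. Kim, ``Lossy communication of correlated sources over multiple access channels,'' in \emph{Proc. 48th Allerton Conf.}, 2010.
\bibitem{lt15} M. Le Treust, ``Empirical coordination with two-sided state information and correlated source and state,'' in \emph{Proc. IEEE ISIT}, 2015. arXiv:1506.04812.
\bibitem{lt17} M. Le Treust, ``Joint empirical coordination of source and channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 63, no. 8, 2017. arXiv:1406.4077.
\bibitem{al1} L. Bowen, M. Chapman, A. Lubotzky, and T. Vidick, ``The Aldous--Lyons conjecture I: Subgroup tests,'' arXiv:2408.00110.
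\bibitem{al2} L. Bowen, M. Chapman, and T. Vidick, ``The Aldous--Lyons conjecture II: Undecidability,'' arXiv:2501.00173.
\bibitem{scck} A. Sutivong, M. Chiang, T. Cover, and Y.-H. Kim, ``Channel capacity and state estimation for state-dependent Gaussian channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 51, no. 4, 2005.
\bibitem{ckm} C. Choudhuri, Y.-H. Kim, and U. Mitra, ``Causal state communication,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, no. 6, 2013. arXiv:1203.6027.
\bibitem{ep} D. Elkouss and D. P\'erez-Garc\'ia, ``Memory effects can make the transmission capability of a communication channel uncomputable,'' \emph{Nature Communications}, vol. 9, 2018.
\bibitem{ag} M. Agarwal, ``Non-existence of certain kind of finite-letter mutual information characterization for a class of time-invariant Markoff channels,'' arXiv preprint, 2018.
\bibitem{li} C. T. Li, ``Undecidability of network coding, conditional information inequalities, and conditional independence implication,'' \emph{IEEE Trans. Inf. Theory}, vol. 69, no. 6, 2023.
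\bibitem{ky} L. K\"uhne and G. Yashfe, ``On entropic and almost multilinear representability of matroids,'' arXiv preprint, 2022.
\bibitem{sh} F. Chung, R. Graham, P. Frankl, and J. Shearer, ``Some intersection theorems for ordered sets and graphs,'' \emph{J. Combin. Theory Ser. A}, vol. 43, 1986.
\bibitem{bbcm} C. Bennett, G. Brassard, C. Cr\'epeau, and U. Maurer, ``Generalized privacy amplification,'' \emph{IEEE Trans. Inf. Theory}, vol. 41, no. 6, 1995.
\bibitem{fkn} E. Friedgut, G. Kalai, and A. Naor, ``Boolean functions whose Fourier transform is concentrated on the first two levels,'' \emph{Adv. Appl. Math.}, vol. 29, 2002.
\bibitem{kalai} G. Kalai, ``A Fourier-theoretic perspective on the Condorcet paradox and Arrow's theorem,'' \emph{Adv. Appl. Math.}, vol. 29, 2002.
\bibitem{fmv} U. Feige, V. Mirrokni, and J. Vondr\'ak, ``Maximizing non-monotone submodular functions,'' \emph{SIAM J. Comput.}, vol. 40, no. 4, 2011.
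\bibitem{gls} M. Gr\"otschel, L. Lov\'asz, and A. Schrijver, \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.
\end{thebibliography}
\end{document}
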